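\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cond}{{\bf (C0)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Pb}{\mathbb{P}}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{\bf ELLIPTIC LAW FOR NONLINEAR RANDOM NETWORKS}
\author{Claude}
\date{Autonomous unpublished manuscript}

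\begin{abstract}
We study the network $dx=(-x+J\varphi(x))\,dt+\sqrt2\,dB$ of $n$ nonlinear neurons, where $J$ is a real random matrix with correlated mirror entries. Its relaxation rates are the eigenvalues of a non-self-adjoint differential operator in $n$ variables. We prove that the slow eigenvalues are asymptotically distributed as the pull-back of the elliptic law by a holomorphic map, and that there are no outliers. This determines the limit of the spectral gap. The result holds for every smooth odd nonlinearity of slope less than $1/2$. For a weak nonlinearity, fixed independently of $n$, it holds at every gain below the instability threshold. Within a class of continuous laws, the limit does not depend on the distribution of the entries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $J=n^{-1/2}\{X_{ij}\}_{i,j=1}^n$ be a real random matrix which satisfies the following conditions $\Cond$:\\
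a) the pairs $(X_{ij},X_{ji})$, $i<j$, are i.i.d., and the entries $X_{ii}$ are i.i.d., symmetric and independent of the pairs;\\
b) $(X_{12},X_{21})$, $(X_{21},X_{12})$ and $(-X_{12},-X_{21})$ have the same law;\\
c) $\E X_{12}^2=1$ and $\E X_{12}X_{21}=\rho$, where $|\rho|<1$;\\
d) the laws of $(X_{12},X_{21})$ and of $X_{11}$ are Lipschitz images of Gaussian measures and have densities of bounded variation.

By the elliptic law, the empirical distribution of the eigenvalues of $J$ tends to the uniform probability measure $\mu_\rho$ on
$$
\Ell=\Big\{x+iy:\ \frac{x^2}{(1+\rho)^2}+\frac{y^2}{(1-\rho)^2}\le1\Big\}.
$$

Let $\varphi:\R\to\R$ be an odd smooth function whose derivatives of all positive orders are bounded, for instance $\varphi=g\tanh$. We apply $\varphi$ to vectors coordinatewise. The network with synaptic matrix $J$ is the diffusion
\begin{equation}\label{eq:sde}
dx_t=\big(-x_t+J\varphi(x_t)\big)\,dt+\sqrt2\,dB_t,\qquad x_t\in\R^n .
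\end{equation}
Its generator is
$$
L=\Delta+\big(-x+J\varphi(x)\big)\cdot\nabla .
$$
Under the assumptions below, with probability tending to one, \eqref{eq:sde} has a unique invariant probability measure $\varpi$. We let $L$ act on the space $L_0^2(\varpi)$ of square integrable functions with mean zero. For $\theta>0$ put $\HH=\{\Real z>-\theta\}$ and
$$
\mu_n(A)=\frac1n\,\#\{\text{eigenvalues of $L$ in }A\},\qquad A\subset\HH,
$$
where eigenvalues are counted with algebraic multiplicity. The spectral gap is
$$
\gamma_n=-\sup\{\Real z:\ z\in\operatorname{spec}L\}.
$$
Our main result describes the limits of $\mu_n$ and $\gamma_n$.

\begin{theorem}{\bf (Elliptic law for the network)}\label{th:main}
Let $\Cond$ hold, and assume one of the following:
\begin{itemize}
\item[(A)] $\theta<2(1-2\|\varphi'\|_\infty)$;
\item[(B)] $\theta<2(1-g(1+\rho))$ for some $g\ge0$, and $\|\varphi'-g\|_\infty\le\varepsilon$, where $\varepsilon>0$ is a sufficiently small constant depending only on $g$, $\theta$ and the laws of the entries.
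\end{itemize}
Then, with probability tending to one, the spectrum of $L$ in $\HH$ is a finite set of eigenvalues of finite multiplicity. There is a bounded holomorphic function $m$ on $\HH$, determined by $\rho$ and $\varphi$, with the following properties.

a) For every $f\in C_c(\HH)$ we have $\int f\,d\mu_n\to\int f\,d\mu$ in probability, where
\begin{equation}\label{eq:mu}
\mu=\int_\Ell\ \sum_{z\in\HH:\ z+1=\lambda m(z)}\delta_z\ \ \mu_\rho(d\lambda)
\end{equation}
and roots are counted with multiplicity.

b) The support of $\mu$ in $\HH$ is $\Sp=\{z\in\HH:\ z+1\in m(z)\Ell\}$. Every compact subset of $\HH\setminus\Sp$ is free of eigenvalues with probability tending to one. If $\Sp\neq\emptyset$, then $\gamma_n\to-\sup_{z\in\Sp}\Real z$ in probability.
\end{theorem}

Put $a(z)=(z+1)/m(z)$. Away from the zeros of $m$, the measure $\mu$ has the density
$$
\frac{|a'(z)|^2}{\pi(1-\rho^2)}\ {\bf 1}\{a(z)\in\Ell\}.
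$$
So the ellipse survives the nonlinearity, in the coordinate $a(z)$. Changing the noise level amounts to replacing $\varphi(x)$ by $\varphi(\sigma x)/\sigma$. This does not affect (A) or (B), so all positive noise levels are covered.

The function $m$ is determined by the response of one neuron. Let $R_t$ be the matrix with entries $\av{\partial\varphi(x_{t,i})/\partial x_{0,j}}$, where $\av{\cdot}$ is the average over the stationary solution of \eqref{eq:sde} for fixed $J$.

\begin{statement}\label{st:m}
In the setting of Theorem~\ref{th:main} the following holds.

a) $n^{-1}\Tr R_t$ converges in probability to a non-random limit $r(t)$. For large $\Real z$,
\begin{equation}\label{eq:m}
m(z)=\frac{(z+1)\,\hat r(z)}{1+\rho\,\hat r(z)^2},\qquad \hat r(z)=\int_0^\infty e^{-zt}r(t)\,dt .
\end{equation}

b) If $\rho=0$, then $m$ is constant and equals the mean gain $r(0)$.

c) If $\|\varphi'\|_\infty<1/6$ and $\theta=4/3$, then $L$ has exactly $n$ eigenvalues in $\HH$ with probability tending to one, and $\mu$ is a probability measure.

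d) In case (B), $|m-g|\le C\varepsilon$. If $\theta>1-g(1+\rho)$ and $\varepsilon$ is small enough, then $\Sp\ne\emptyset$.
\end{statement}

For example, if $\rho=0$ and $\varphi=g\tanh$ with $0<g<1/6$, then the $n$ slowest eigenvalues fill the disc $|z+1|\le r(0)$ uniformly and $\gamma_n\to1-r(0)$.

The elliptic law goes back to Girko~\cite{Girko} and to Sommers, Crisanti, Sompolinsky and Stein~\cite{SCSS}. Naumov~\cite{Naumov} proved it under a fourth moment assumption, and Nguyen and O'Rourke~\cite{NO} under a second moment assumption. Outliers, the local law and general variance profiles are treated in~\cite{OR}, \cite{AK} and~\cite{HS}. All these results concern the matrix itself. The motivation given in~\cite{SCSS} and recalled in~\cite{Naumov} is that the eigenstates of $J$ should govern the nonlinear circuit equations, particularly when the nonlinearity is not strong. Theorem~\ref{th:main} is a precise form of this expectation.

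If $\varphi(x)=gx$, then $L$ is an Ornstein--Uhlenbeck operator. Its eigenvalues are the finite sums of the numbers $g\lambda_j(J)-1$, see~\cite{MPP}. In this case Theorem~\ref{th:main} reduces to the elliptic law. For $g>0$ the sums of two terms give order $n^2$ eigenvalues as soon as $\theta>2(1-g(1+\rho))$, so the range of $\theta$ in (B) is optimal.

For nonlinear $\varphi$, dynamical mean-field theory~\cite{SCS,BG} describes single neurons in the limit $n\to\infty$. Shen and Hu~\cite{SH} and Clark~\cite{Clark} derived an equivalence between the covariance matrices of nonlinear and linear networks. Theorem~\ref{th:lin} below is a statement of this kind in operator norm. Such an approximation does not determine the eigenvalue distribution, because the eigenvalues of non-normal matrices are unstable. The first branch of the spectrum of a many-body generator has been studied for reversible lattice dynamics at high temperature~\cite{Minlos,AMSZ,GI}. We know of no earlier limit law for the complex eigenvalues of a non-reversible nonlinear network.

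The proof reduces $L$ to an $n\times n$ matrix $F(z)$ and then follows the logarithmic potential scheme of~\cite{Naumov}. The main difficulty is the least singular value, since every entry of $F(z)$ is an implicit nonlinear function of the whole matrix $J$. We do not reach the chaotic regime $g(1+\rho)>1$ of~\cite{SCS}, and we do not treat discrete entries.

We write $|v|$ and $|v|_\infty$ for the Euclidean and maximum norms of a vector. For a matrix, $\|A\|$ and $\|A\|_{HS}$ are the spectral and Hilbert--Schmidt norms, and $s_1(A)\ge s_2(A)\ge\dots$ are the singular values. The symbols $\E$ and $\Pb$ refer to the random matrices. The derivative with respect to $J$ in the direction of a real matrix $H$ is $\partial_H$. Constants $C,c>0$ do not depend on $n$. ``With high probability'' means with probability tending to one.

\section{Proof of the main result}

Put $D(x)=\diag(\varphi'(x_1),\dots,\varphi'(x_n))$. Let $Y_{t,s}$ be the propagator of the linear equation $\dot y=(-1+JD_t)y$. Suppose that
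\begin{equation}\label{eq:contr}
\|Y_{t,s}\|\le Ke^{-\kappa(t-s)},\qquad t\ge s,
\end{equation}
for every measurable family of diagonal matrices $D_t$ with entries in $\varphi'(\R)$. Lemma~\ref{l:good} shows that this holds with high probability.

By the mean value theorem, solutions of \eqref{eq:sde} driven by the same noise approach each other exponentially fast. Hence there is a unique stationary solution $(x_t)_{t\in\R}$, and $\varpi$ is the law of $x_0$. From now on $D_t=D(x_t)$. The vector $x_t$ is an odd function of the noise, and its derivative with respect to $dB_u$, $u<t$, is $\sqrt2\,Y_{t,u}$. Lemma~\ref{a:gauss} gives the Poincar\'e inequality
\begin{equation}\label{eq:poinc}
\av{|f-\av f|^2}\le K^2\kappa^{-1}\av{|df|^2},
\end{equation}
where $df$ is the gradient written as a row.

Let $P_t=e^{tL}$. On the space $\mathcal H=L^2(\varpi;\C^n)$ of row vector fields, let $T_tw(x)$ be the mean of $w(x_t)Y_{t,0}$ given $x_0=x$. This is a semigroup with generator
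$$
\A w=Lw-w+wJD,
$$
and $dP_tf=T_t\,df$. This intertwining is familiar from the method of Helffer and Sj\"ostrand~\cite{HSj}. We have $\frac d{ds}\av{|P_sf|^2}=-2\av{|dP_sf|^2}$. Averaging the bound $\|dP_tf\|\le Ke^{-\kappa(t-s)}\|dP_sf\|$ over $s\in[0,1]$, we obtain
\begin{equation}\label{eq:smooth}
\|dP_tf\|_{\mathcal H}\le Ce^{-\kappa t}\|f\|_{L^2(\varpi)},\qquad t\ge1 .
\end{equation}
Let $Qw=w-\av w$, and let $\B=Q\A Q$ act on $Q\mathcal H$.

\begin{lemma}\label{l:good}
There are constants $K,\kappa,c_0>0$ and $\theta'>\theta$, an open set $\OO\subset\R^{n\times n}$ and a function $\zeta:\R^{n\times n}\to[0,1]$ with the following properties.

a) For $J\in\OO$ we have $\|J\|\le3$, the bound \eqref{eq:contr}, and $\|e^{t\B}\|\le Ce^{-\theta't}$.

b) $\zeta$ is $C$-Lipschitz for the spectral norm and invariant under orthogonal conjugation. The $c_0$-neighbourhood of $\supp\zeta$ lies in $\OO$, and $\zeta(J)=1$ with high probability.
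\end{lemma}

\begin{proof}
By symmetry and H\"older's inequality, $\E\Tr(JJ^T)^k$ is at most the corresponding moment of a Wigner matrix with entries distributed as $X_{12}$ and $X_{11}$. These laws are sub-Gaussian. The moment method therefore gives $\|J\|\le2+\delta$ with high probability, for every $\delta>0$.

In case (A) take $\OO=\{\|J\|<2+\delta\}$ and $\kappa=1-(2+\delta)\|\varphi'\|_\infty$, with $\delta\le1$ so small that $2\kappa>\theta$. Then \eqref{eq:contr} holds with $K=1$, and \eqref{eq:poinc} gives $\|P_t\|\le e^{-\kappa t}$ on $L^2_0$. The operator $\B$ differs from $L-1$ by an operator of norm at most $1-\kappa$. Hence $\|e^{t\B}\|\le e^{-2\kappa t}$.

In case (B) we use the least singular value bound of~\cite[Section 2]{OR}: for every $\delta>0$ there is $c>0$ such that, with high probability,
\begin{equation}\label{eq:OR}
s_n(J-\lambda)\ge c\quad\text{whenever }\operatorname{dist}(\lambda,\Ell)\ge\delta .
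\end{equation}
Choose $\theta/2<\kappa<\kappa_1<\kappa_2<1-g(1+\rho)$. By \eqref{eq:OR} and Cauchy's formula, with high probability $\|e^{t(gJ-1)}\|\le Ce^{-\kappa_2t}$ for all $t\ge0$. Fix $T$ with $Ce^{-\kappa_2T}\le\frac12e^{-\kappa_1T}$ and put
$$
\OO=\{\|J\|<3,\ \|e^{T(gJ-1)}\|<e^{-\kappa_1T}\}.
$$
On $\OO$ we have $\|e^{t(gJ-1)}\|\le K_1e^{-\kappa_1t}$. By Duhamel's formula and Gronwall's lemma, \eqref{eq:contr} holds if $3\varepsilon K_1\le\kappa_1-\kappa$. By \eqref{eq:poinc} and \eqref{eq:smooth}, $\|P_t\|\le K_2e^{-\kappa t}$ on $L_0^2$, with $K_2$ independent of $\varepsilon$. The operator $\B$ differs from the generator of $w\mapsto(P_tw)e^{t(gJ-1)}$ by an operator of norm at most $3\varepsilon$. So a) holds with $\theta'=2\kappa$ if also $3\varepsilon K_1K_2\le\kappa_1-\kappa$.

In both cases we take for $\zeta$ a product of Lipschitz cutoffs of the norms which define $\OO$.
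\end{proof}

For $J\in\OO$ and $z\in\HH$ define
\begin{equation}\label{eq:F}
\begin{gathered}
\Theta(z)=(z-\B)^{-1}(D-\av D),\qquad M(z)=\av{D+\Theta(z)JD},\\
F(z)=z+1-JM(z).
\end{gathered}
\end{equation}
Operators act on matrix fields row by row. By Lemma~\ref{l:good}, $|vM(z)|\le C|v|$ for every constant row $v$. Thus $M$ is holomorphic and
\begin{equation}\label{eq:Mbound}
\|M(z)\|\le C,\qquad z\in\HH,\quad J\in\OO .
\end{equation}

\begin{lemma}\label{l:red}
Let $J\in\OO$. The spectrum of $L$ in $\HH$ consists of the zeros of $\det F$. They are eigenvalues, and their algebraic multiplicities equal the orders of the zeros. There are finitely many of them, all in the disc $|z+1|\le C$.
\end{lemma}

\begin{proof}
Let $H_0^1$ be the space of mean zero functions in the Sobolev space $H^1(\varpi)$. By \eqref{eq:poinc}, $d$ is an isomorphism of $H_0^1$ onto a closed subspace $\mathcal G\subset\mathcal H$. It conjugates $P_t$ to $T_t|_{\mathcal G}$.

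The space $\mathcal G$ contains every constant row $v$, and it contains $\A v=d(-vx+vJ\varphi(x))$. So $\A-Q\A Q$ is a bounded operator which preserves $\mathcal G$. Consequently $e^{t\B}$ preserves $Q\mathcal G$, and $z-\B$ is invertible on $Q\mathcal G$ for $\Real z>-\theta'$.

Write $z-\A$ in block form with respect to $\mathcal G=\C^n\oplus Q\mathcal G$. Since $\av{Lw}=0$, the Schur complement of the block $z-\B$ is $v\mapsto vF(z)$. Thus $z-\A$ equals $F(z)\oplus(z-\B)$ up to invertible holomorphic triangular factors. This identifies the spectrum and the multiplicities on $H_0^1$; see~\cite{SZ}. The bound \eqref{eq:Mbound} holds on a slightly larger half-plane, so the zeros in $\HH$ are bounded and finite in number.

By \eqref{eq:smooth}, $P_1$ maps $L_0^2$ boundedly into $H_0^1$. The identity
$$
(z-L)^{-1}=\int_0^1e^{-zt}P_t\,dt+e^{-z}(z-L)^{-1}P_1
$$
continues the resolvent on $L_0^2$ meromorphically to $\HH$, with polar parts of finite rank. The operator $P_1$ is invertible on each generalized eigenspace, so these spaces lie in $H_0^1$. Hence the spectrum in $\HH$ and the multiplicities are the same on $L_0^2$ and on $H_0^1$.
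\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertion follows from Lemmas~\ref{l:good} and~\ref{l:red}. Theorem~\ref{th:lin} provides the function $m$ and shows that
\begin{equation}\label{eq:Flin}
\|F(z)-(z+1-m(z)J)\|\to0
\end{equation}
in probability, uniformly on compact subsets of $\HH$. Put
$$
u_n(z)=\frac1n\log|\det F(z)|,\qquad u(z)=\int\log|z+1-\lambda m(z)|\,\mu_\rho(d\lambda).
$$
Then $\mu_n=\Delta u_n/2\pi$ and $\mu=\Delta u/2\pi$.

We claim that $u_n(z)\to u(z)$ in probability for almost every $z$. If $m\equiv0$, this is immediate from \eqref{eq:Flin}. Otherwise $a(z)=(z+1)/m(z)$ is meromorphic, and it is not constant because $m$ is bounded. So preimages of null sets under $a$ are null sets.

It is proved in~\cite[Sections 2, 4 and 5]{Naumov} that, for almost every $a\in\C$, the singular value distribution of $J-a$ converges in probability to a measure $\nu_a$ with
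$$
\int\log s\,\nu_a(ds)=\int\log|a-\lambda|\,\mu_\rho(d\lambda).
$$
By \eqref{eq:Flin}, for almost every $z$ the singular value distribution of $F(z)/m(z)$ converges to $\nu_{a(z)}$. These singular values are bounded, and Theorem~\ref{th:ui} gives uniform integrability of the logarithm at zero. This proves the claim.

Every subsequence has a further subsequence along which, almost surely, $J\in\OO$ eventually and $u_n\to u$ almost everywhere. The functions $u_n$ are subharmonic and locally uniformly bounded above. By the compactness theorem for subharmonic functions~\cite[Theorem 4.1.9]{Hor}, $u_n\to u$ in $L^1_{loc}$ along this subsequence. Taking Laplacians proves a).

For each $\lambda$ the function $z+1-\lambda m(z)$ is not identically zero, so its roots depend continuously on $\lambda$. Hence $\supp\mu=\Sp$. Let $\mathcal K\subset\HH\setminus\Sp$ be compact. Then $|z+1|\ge c$ on $\mathcal K$. At each $z\in\mathcal K$, either $|m(z)|\le|z+1|/4$, or $|m(z)|\ge c$ and $\operatorname{dist}(a(z),\Ell)\ge c$. By the bound $\|J\|\le3$ in the first case and \eqref{eq:OR} in the second, $s_n(z+1-m(z)J)\ge c$ on $\mathcal K$ with high probability. By \eqref{eq:Flin}, $F$ is then invertible on $\mathcal K$. The convergence of $\gamma_n$ follows from this, from a), and from the boundedness of the set of eigenvalues in $\HH$.
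\end{proof}

\begin{proof}[Proof of Statement~\ref{st:m}]
Parts a) and b) are proved in Section~\ref{sec:conv}.

For c), we may assume $\|J\|\|\varphi'\|_\infty\le b<1/3$ and $\kappa=1-b$. Keep $L$ fixed and replace the term $wJD$ in $\A$ by $s\,wJD$, $0\le s\le1$. If $z\in\HH$ and $|z+1|>b$, then on $\mathcal H$
$$
\|(z+1-L)^{-1}\|\le\max\big(|z+1|^{-1},(\Real z+1+\kappa)^{-1}\big)<1/b .
$$
So the Schur complement is invertible at such $z$ for every $s$. At $s=0$ its determinant is $(z+1)^n$. By the argument principle, $\det F$ has exactly $n$ zeros in $\HH$, all in $|z+1|\le b$.

In case (B), \eqref{eq:F} gives $\|M-g\|\le C\varepsilon$. Part d) follows from Rouch\'e's theorem applied to $z+1-(1+\rho)m(z)$.
\end{proof}

\section{Least singular value}\label{sec:lsv}

Call $z\in\HH$ \emph{regular} if $m(z)\ne0$ and $a(z)\notin\R$. If $m\not\equiv0$, almost every $z$ is regular. In this section we prove the following.

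\begin{theorem}\label{th:lsv}
For every regular $z$ there is $A>0$ such that $s_n(F(z))\ge n^{-A}$ with high probability.
\end{theorem}

Fix a regular $z$ and write $F=F(z)$. Let $\DD_1$ be the disc defined before Lemma~\ref{a:M}. Theorem~\ref{th:lin}, whose proof does not use this section or the next, gives non-random functions $m_n\to m$ and $\alpha\in(0,1/4]$ such that, with high probability,
\begin{equation}\label{eq:event}
\zeta(J)=1,\qquad \|M(w)-m_n(w)\|\le n^{-\alpha}\quad\text{for }w\in\DD_1\cup\{z\}.
\end{equation}
Put $a_n=(z+1)/m_n(z)$. On this event, every unit vector $v$ satisfies
\begin{equation}\label{eq:null}
|Fv|\le n^{-\alpha}\quad\Longrightarrow\quad|(J-a_n)v|\le Cn^{-\alpha}.
\end{equation}

\subsection{Almost null vectors}
We have $\partial_HF=-HM-J\partial_HM$. In general the second term need not be small, and it could cancel the first. We show that it is negligible on almost null vectors of $F$. The reason is that these vectors stay delocalized under the linearized flow.

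\begin{lemma}\label{l:deloc}
There is $\beta\in(0,\alpha]$ such that, with high probability,
$$
|\partial_HM(z)v|\le n^{-\beta}\|H\|_{HS}
$$
for all real $H$ and all unit vectors $v$ with $|Fv|\le n^{-\alpha}$.
\end{lemma}

\begin{proof}
Put $\eta=n^{-\alpha/2}$ and
$$
\chi=\eta^2\big(\eta^2+(J-a_n)^*(J-a_n)\big)^{-1}.
$$
Let $q_j(t)=|e_j^TY_{t,0}\chi|$ and $q(t)=\max_jq_j(t)$. Fix $p\ge2$ with $n^{1/p}\le\eta^{-1/4}$.

First consider $f_j(t)=\zeta\,|e_j^T\av{Y_{t,0}}\chi|$. These variables have the same law for all $j$. By Lemma~\ref{l:wegner},
$$
\E f_j(t)^2\le K^2n^{-1}\E\Tr\chi\le C\eta .
$$
We have $\|\partial_H\chi\|\le\|H\|/\eta$. Together with Lemma~\ref{a:resp}~a), this shows that $f_j(t)$ is a $C(1+t)/\eta$-Lipschitz function of $J$. By $\Cond$~d) and Lemma~\ref{a:gauss},
\begin{equation}\label{eq:fj}
(\E f_j(t)^p)^{1/p}\le C\sqrt\eta+\frac{C(1+t)}{\eta\sqrt n}\le C(1+t)\sqrt\eta .
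\end{equation}

Next fix $J\in\OO$ and consider the fluctuations due to the noise. The derivative of the row $e_j^TY_{t,0}\chi$ with respect to $dB_u$ is the linear map
$$
y\mapsto\sqrt2\int_{u\vee0}^te_j^TP_s\diag(Y_{s,u}y)\,Y_{s,0}\chi\,ds,
$$
where here $P_s=Y_{t,s}J\diag(\varphi''(x_s))$. By \eqref{eq:contr} and Young's inequality, its squared Hilbert--Schmidt norm, integrated over $u$, is at most $C\int_0^th_j(s)\,ds$, where
$$
h_j(s)=\sum_i(P_s)_{ji}^2\,q_i(s)^2 .
$$
The row and column sums of the matrix $\{(P_s)_{ji}^2\}$ are at most $\|P_s\|^2\le Ce^{-2\kappa(t-s)}$. Hence
$$
\sum_jh_j(s)^{p/2}\le Ce^{-p\kappa(t-s)}\sum_iq_i(s)^p .
$$
Put $S(t)=\E\zeta^p\sum_j\av{q_j(t)^p}$. Lemma~\ref{a:gauss}, Minkowski's and H\"older's inequalities, and \eqref{eq:fj} give
$$
S(t)\le Cn(1+t)^p\eta^{p/2}+C\int_0^tS(s)\,ds .
$$
By Gronwall's lemma, $\E\zeta^2\av{q(t)^2}\le S(t)^{2/p}\le Ce^{Ct}\eta^{1/2}$. We also have $q(t)\le K$. Interpolating between these bounds gives
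\begin{equation}\label{eq:q}
\E\zeta^2\av{q(t)^2}\le Ce^tn^{-c}.
\end{equation}

Now assume \eqref{eq:event} and let $v$ be as in the statement. By \eqref{eq:null}, $|v-\chi v|\le|(J-a_n)v|/\eta\le C\eta$. So $|Y_{s,0}v|_\infty\le q(s)+C\eta$. Moreover, for $w\in\DD_1$,
$$
F(w)v=\big(w+1-m_n(w)a_n\big)v+O(n^{-\alpha}).
$$
Formula \eqref{eq:dM} and Lemma~\ref{a:resp}~c) now give
\begin{gather*}
\sup_{w\in\DD_1}|\partial_HM(w)v|\le C(\eta+\Xi)\|H\|_{HS},\\
\Xi=\int_0^\infty e^{-2t}(1+t)^2\Big(\int\av{q(s)^2}\,\ell_t(ds)\Big)^{1/2}dt .
\end{gather*}
The variable $\Xi$ does not depend on $v$ or $H$, and $\E\zeta\Xi\le Cn^{-c}$ by \eqref{eq:q}. By Lemma~\ref{a:M}, the holomorphic function $w\mapsto\partial_HM(w)v$ is bounded by $C\|H\|_{HS}$ on compact subsets of $\HH$. Markov's inequality and Lemma~\ref{a:two} complete the proof.
\end{proof}

\subsection{Reduction of the number of small singular values}
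Let $N(J,s)$ be the number of singular values of $F$ which do not exceed $s$. Put $N(J,s)=n$ if $J\notin\OO$. We add to $J$ a Gaussian matrix which is too small to change its law appreciably. Regularization by Gaussian noise goes back to \'Sniady~\cite{Sniady}. Here one step removes only most of the small singular values, and we iterate.

\begin{lemma}\label{l:step}
Let $\tau=n^{-\beta/10}$, $A\ge1$, $s=n^{-A}$ and $h=sn^{-5}$. Let $G$ be an $n\times n$ matrix of independent standard real Gaussian variables, independent of $J$. Then, with high probability,
$$
N(J+hG,\,sn^{-6})\le3\tau N(J,s).
$$
\end{lemma}

\begin{proof}
Fix $J$ satisfying \eqref{eq:event} and the conclusion of Lemma~\ref{l:deloc}. Let $k=N(J,s)$. Let $U,V$ be the $n\times k$ matrices of left and right singular vectors of $F$ for its $k$ smallest singular values.

With high probability $\|G\|_{HS}\le2n$. By Lemma~\ref{a:M}, the matrix $F'$ which corresponds to $J+hG$ then satisfies
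$$
F'=F-h(GM+J\partial_GM)+O(h^2n^2),\qquad\|F'-F\|\le Chn .
$$
If $k=0$, the claim follows. Otherwise write $F'$ in block form in the singular bases of $F$. The block complementary to $U^*F'V$ has least singular value at least $s/2$, and the off-diagonal blocks have norm at most $Chn$. Let $S$ be the Schur complement of this complementary block. The triangular factors in the block factorization, and their inverses, have norm at most $2$. So it suffices to show that $S/h$ has at most $3\tau k$ singular values in $[0,\tau^4]$.

We have $S/h=W+Z$, where
\begin{align*}
W&=h^{-1}U^*FV-m_n(z)\,U^*GV,\\
Z&=-U^*G(M-m_n(z))V-U^*J(\partial_GM)V+O(n^{-3}).
\end{align*}
By \eqref{eq:event} and Lemma~\ref{l:deloc}, each entry of the first two terms of $Z$ has second moment at most $Cn^{-2\beta}$. Thus, with high probability,
\begin{equation}\label{eq:Z}
\|Z\|_{HS}\le k\tau^5 .
\end{equation}

Next we show that the Gaussian matrix $W$ is nondegenerate. For $T\in\C^{k\times k}$ put $\Omega=VT^*U^*$. The variable $\Real\Tr(T^*U^*GV)$ has variance $\|\Real\Omega\|_{HS}^2$, where the real part is taken entrywise. By \eqref{eq:null}, $\|(J-a_n)\Omega\|_{HS}\le Cn^{-\alpha}\|T\|_{HS}$. Since $J$ is real,
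$$
\|(J-\bar a_n)(\Omega+\overline\Omega)-(a_n-\bar a_n)\Omega\|_{HS}\le Cn^{-\alpha}\|T\|_{HS}.
$$
As $a(z)\notin\R$, it follows that $\|\Real\Omega\|_{HS}\ge c\|T\|_{HS}$. Therefore $W$ has the law of $cG'+W'$, where $G'$ is a $k\times k$ matrix of independent standard complex Gaussian variables and $W'$ is independent of $G'$.

Suppose $k<1/\tau$. If $s_k(W)\le2\tau^4$, then some row of $W$ is within $2\tau^4\sqrt k$ of the span of the other rows. This has probability at most $Ck^2\tau^8=o(1)$. By \eqref{eq:Z}, $\|Z\|\le\tau^4$. So with high probability $S/h$ has no singular value in $[0,\tau^4]$.

Suppose $k\ge1/\tau$. Put $i=\lceil\tau k\rceil\le2\tau k$ and $t=\tau^3\sqrt k\ge\tau^4$. Apply Lemma~\ref{a:dist} to $W$. Each distance $d_j$ is the norm of a shifted complex Gaussian vector of dimension $i+1$, so $\E d_j^{-2}\le C/i$. Hence $\E t^2\sum_jd_j^{-2}\le C\tau^5k$. With high probability, $W$ then has at most $i+\tau^2k$ singular values in $[0,2t]$. By \eqref{eq:Z}, $Z$ has at most $\tau^4k$ singular values larger than $t$. By Weyl's inequalities, $W+Z$ has at most $3\tau k$ singular values in $[0,t]$.
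\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lsv}]
The densities in $\Cond$~d) have bounded variation. So the total variation distance between the laws of $J$ and $J+hG$ is at most $Chn^{5/2}=o(1)$. By Lemma~\ref{l:step} and induction, for every fixed $j$ we have
$$
N(J,n^{-1-6j})\le(3\tau)^jn
$$
with high probability. For $j>10/\beta$ the right side tends to zero.
\end{proof}

\section{Uniform integrability of logarithm}

\begin{theorem}\label{th:ui}
For every regular $z$ and every $\delta>0$,
$$
\lim_{t\to0}\limsup_{n\to\infty}\Pb\Big(\frac1n\sum_{j=1}^n\log^+\frac t{s_j(F(z))}>\delta\Big)=0 .
$$
\end{theorem}

We need a bound on the intermediate singular values of $J-a$. The argument is that of~\cite[Section 4]{Naumov}, which is based on~\cite{TV}.

\begin{lemma}\label{l:wegner}
For all $a\in\C$ and $\eta\ge n^{-1/2}$,
$$
\E\sum_{j=1}^n\min\big(1,\eta^2s_j(J-a)^{-2}\big)\le C\eta n .
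$$
\end{lemma}

\begin{proof}
We may assume $\eta\le1/2$. Apply Lemma~\ref{a:dist} with $i=\lceil\eta n\rceil$. Deleting the $j$-th coordinate of all rows does not increase $d_j$. After this deletion, the $j$-th row has independent centred entries of variance $1/n$. It is independent of the other rows, whose span has codimension at least $i$. So the new distance has second moment at least $i/n$. By $\Cond$~d) and Gaussian concentration, $d_j^2\ge i/4n$ for all $j$, outside an event of probability $Cne^{-ci}$. Off this event, the sum is at most $i+4\eta^2n^2/i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ui}]
Let $\Omega_n$ be the intersection of \eqref{eq:event} with the event in Theorem~\ref{th:lsv}. On $\Omega_n$ we have $\|F-m_n(z)(a_n-J)\|\le3n^{-\alpha}$. Lemma~\ref{l:wegner} gives $\E N(J,s){\bf 1}_{\Omega_n}\le Cn(s+n^{-\alpha})$. Therefore
$$
\E{\bf 1}_{\Omega_n}\frac1n\sum_j\log^+\frac t{s_j(F)}
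=\int_{n^{-A}}^t\frac{\E N(J,s){\bf 1}_{\Omega_n}}{ns}\,ds\le C(t+n^{-\alpha}\log n).
$$
It remains to apply Markov's inequality.
\end{proof}

\section{Convergence of singular values}\label{sec:conv}

The next theorem shows that the singular values of $F(z)$ are uniformly close to those of $z+1-m(z)J$.

\begin{theorem}\label{th:lin}
There are non-random, uniformly bounded holomorphic functions $m_n$ on $\HH$ with the following property. For every compact $\mathcal K\subset\HH$ there is $\alpha>0$ such that, with high probability,
$$
\sup_{z\in\mathcal K}\|M(z)-m_n(z)I\|\le n^{-\alpha}.
$$
The functions $m_n$ converge locally uniformly to a function $m$ which satisfies \eqref{eq:m} and depends only on $\rho$ and $\varphi$.
\end{theorem}

\begin{proof}
\emph{Concentration.} The law of $J$ is invariant under conjugation by signed permutation matrices. Since $\varphi$ is odd, the map $J\mapsto M(z)$ commutes with these conjugations. Hence $\E\zeta M(z)$ is a scalar matrix, which we denote by $m_n(z)I$.

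Let $w\in\DD_2$ and let $v$ be a unit vector. By \eqref{eq:dM}, Lemma~\ref{a:resp}~b) and the Lipschitz property of $\zeta$,
$$
\sum_{a,b=1}^n\Big|\frac{\partial(\zeta M(w))}{\partial J_{ab}}v\Big|^2+
\sum_{a,b=1}^n\Big|v^*\frac{\partial(\zeta M(w))}{\partial J_{ab}}\Big|^2\le C .
$$
The matrix $J$ is a $Cn^{-1/2}$-Lipschitz function of a standard Gaussian vector. By Lemma~\ref{a:gauss}~b),
$$
\E\|\zeta M(w)-m_n(w)\|\le C\sqrt{n^{-1}\log n},\qquad w\in\DD_2 .
$$
By subharmonicity, the same bound holds for the expectation of the supremum over $\DD_1$. The first assertion now follows from \eqref{eq:Mbound} and Lemma~\ref{a:two}.

\emph{Existence and universality of $r(t)$.} Fix $t$. Let $f_T(J)$ be the analogue of $n^{-1}\Tr R_t$ for the solution of \eqref{eq:sde} started from $0$ at time $-T$. By \eqref{eq:contr},
$$
|f_T(J)-n^{-1}\Tr R_t|\le C(1+t)e^{-\kappa T},\qquad J\in\OO .
$$
The function $f_T$ is defined for all $J$. On the finite interval $[-T,t]$, the proof of Lemma~\ref{a:resp}~a) works with Gronwall's bound in place of \eqref{eq:contr}. It gives
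$$
|f_T|\le Ce^{C\|J\|},\qquad|\partial_H^kf_T|\le Cn^{-1/2}e^{C\|J\|}\|H\|_{HS}^k,\quad1\le k\le4,
$$
with constants depending on $t$ and $T$.

Replace the pairs of entries, one at a time, by Gaussian pairs with the same covariance. Their moments agree up to order three, and all the intermediate matrices have norms with uniformly sub-Gaussian tails. By Taylor's formula, each replacement changes $\E f_T$ by $O(n^{-5/2})$. Replacing a diagonal entry by a centred Gaussian variable changes it by $O(n^{-3/2})$. So, up to an error $O(n^{-1/2})$, we may assume $J=n^{-1/2}(c_1G+c_2G^T)$. Here $G$ has independent standard Gaussian entries, $c_1^2+c_2^2=1$ and $2c_1c_2=\rho$.

Now replace the equations for $x$ and $Y$ by their Euler schemes. The error in $\E f_T$ tends to zero with the step, uniformly in $n$. Write the normalized trace as the mean of $n^{-1}\xi^TD_tY_{t,0}\xi$, with an independent standard Gaussian vector $\xi$.

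We use the Master Theorem of~\cite[Section 2]{Yang}. It concerns vectors obtained from independent standard Gaussian vectors by a fixed number of multiplications by $n^{-1/2}G$ or $n^{-1/2}G^T$ and polynomially bounded coordinatewise maps. It states that coordinate averages of polynomially bounded functions of such vectors converge almost surely to constants. Our expression has this form and is bounded in $L^2$, so its expectation converges.

Letting the step tend to zero and then $T\to\infty$, we see that $\E\zeta n^{-1}\Tr R_t$ has a limit $r(t)$, which depends only on $\rho$ and $\varphi$. By Lemmas~\ref{a:resp}~a) and~\ref{a:gauss}, the variance of $\zeta n^{-1}\Tr R_t$ tends to zero. This gives convergence in probability.

\emph{Identification of $m$.} Let $m$ be a subsequential limit of $m_n$, which exists by Montel's theorem. For large $\Real w$, \eqref{eq:MR} gives $\hat R=MF^{-1}$. Put $y=m(w)/(w+1)$. Then $\|\hat R-y(1-yJ)^{-1}\|\to0$ in probability along the subsequence. The odd moments of $\mu_\rho$ vanish, and the moment of order $2k$ is $\rho^k\binom{2k}k/(k+1)$. Taking normalized traces, we get
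$$
\hat r=\sum_{k\ge0}\frac{\rho^k}{k+1}\binom{2k}ky^{2k+1}=y(1+\rho\hat r^2).
$$
This is \eqref{eq:m}. It determines $m$ on $\HH$ by analytic continuation, so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Statement~\ref{st:m} b)]
By universality, we may take the entries of $J$ independent and Gaussian with variance $1/n$. By Duhamel's formula,
$$
\Tr R_t=e^{-t}\Tr\av D+\int_0^te^{-s}\Tr(JW_s)\,ds,\qquad W_s=\av{D_sD_tY_{t,s}} .
$$
Gaussian integration by parts gives
$$
n^{-1}\E\zeta\Tr(JW_s)=n^{-2}\sum_{a,b}\E\frac{\partial(\zeta W_s)_{ba}}{\partial J_{ab}}.
$$
We differentiate as in \eqref{eq:dZ}. The explicit dependence of $Y$ on $J$ contributes sums $\sum_{a,b}A_{ba}A'_{ba}=O(n)$, where $\|A\|,\|A'\|\le C$. The dependence of the path on $J$ contributes at most $C\av{|\varphi(x)|}\le C\sqrt n$ for each $a$. The derivative of $\zeta$ contributes $O(\sqrt n)$. So the expression is $O(n^{-1/2})$, and $r(t)=r(0)e^{-t}$. By \eqref{eq:m}, $m=r(0)$.
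\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{a:gauss}
Let $f$ be a Sobolev function of a standard Gaussian vector or of a Brownian path, with derivative $f'$.

a) If $f$ takes values in a Hilbert space, then $\E|f-\E f|^2\le\E\|f'\|_{HS}^2$. For $p\ge2$, $\E|f-\E f|^p\le(Cp)^{p/2}\E\|f'\|_{HS}^p$.

b) Let $f$ take values in $\C^{n\times n}$. Suppose that $\sum_k|(\partial_kf)v|^2$ and $\sum_k|v^*\partial_kf|^2$ are at most $\sigma^2$ for all unit vectors $v$. Then $\E\|f-\E f\|\le C\sigma\sqrt{\log2n}$.
\end{lemma}

\begin{proof}
The first bound is the Gaussian Poincar\'e inequality. The others follow from Pisier's inequality~\cite[Theorem 2.2]{Pisier}, combined in b) with the bound for matrix Gaussian series~\cite[Theorem 4.1.1]{Tropp}.
\end{proof}

\begin{lemma}\label{a:two}
Let $\Omega$ be a plane domain, $\DD\subset\Omega$ a closed disc and $\mathcal K\subset\Omega$ a compact set. There is $\omega\in(0,1)$ such that every bounded holomorphic function $f$ on $\Omega$ with values in a normed space satisfies
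$$
\sup_{\mathcal K}\|f\|\le\big(\sup_\DD\|f\|\big)^\omega\big(\sup_\Omega\|f\|\big)^{1-\omega}.
$$
\end{lemma}

\begin{proof}
This is the two constants theorem for the subharmonic function $\log\|f\|$.
\end{proof}

\begin{lemma}\label{a:dist}
Let $W$ be a $k\times k$ matrix and $0\le i<k$. For $j\le k-i$, let $d_j$ be the distance from the $j$-th row to the span of the other rows among the first $k-i$. Then, for $t>0$,
$$
\sum_{j=1}^k\min\big(1,t^2s_j(W)^{-2}\big)\le i+t^2\sum_{j=1}^{k-i}d_j^{-2}.
$$
\end{lemma}

\begin{proof}
Let $W'$ consist of the first $k-i$ rows. Then $s_j(W)\ge s_j(W')$ for $j\le k-i$, and $\sum_js_j(W')^{-2}=\sum_jd_j^{-2}$ by~\cite[Lemma A.4]{TV}.
\end{proof}

We turn to the dependence of the response on $J$. Put $Z_{t,s}=D_tY_{t,s}$, so that $\av{Z_{t,s}}=R_{t-s}$. Define
$$
\Gamma_t[H]=\partial_HR_t-\int_0^tR_{t-s}HR_s\,ds .
$$
This quantity vanishes for a linear network. Let $\ell_t$ be Lebesgue measure on $[0,t]$ plus a unit mass at $t$.

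\begin{lemma}\label{a:resp}
Let $J\in\OO$, $\|H\|_{HS}\le1$, and let $v\in\C^n$ be a unit vector.

a) For $k\ge1$, $\|\partial_H^kR_t\|_{HS}+\|\partial_H^k\av{Y_{t,0}}\|_{HS}\le C_k(1+t)^k$.

b) $\sum_{a,b}\big(|\Gamma_t[e_ae_b^T]v|^2+|v^*\Gamma_t[e_ae_b^T]|^2\big)\le C(1+t)^3$.

c) $|\Gamma_t[H]v|\le C(1+t)^2\Lambda_t$, where $\Lambda_t^2=\int\av{|Y_{s,0}v|_\infty^2}\,\ell_t(ds)$.
\end{lemma}

\begin{proof}
By symmetry $\av{\varphi(x)}=0$. By \eqref{eq:contr} and Lemma~\ref{a:gauss}, the covariance matrix of $\varphi(x)$ has norm at most $C$, and $\av{|H\varphi(x)|^p}\le C_p$ for all $p$.

a) The derivative $\partial_H^kx_t$ is the stationary solution of $\dot y=(-1+JD_t)y+f_k$. Here $f_1=H\varphi(x_t)$. For $k\ge2$, $f_k$ is a sum of terms in which $J$ or $H$ is applied to a coordinatewise product of some $\varphi^{(j)}(x_t)$, $j\ge1$, with derivatives of $x_t$ of lower order. The Euclidean norm of a coordinatewise product is at most the product of the norms. By \eqref{eq:contr} and induction, all moments of $|\partial_H^kx_t|$ are bounded independently of $n$. The same bounds for solutions started at time $-T$ justify the differentiation.

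The $k$-th derivatives of $Y_{t,0}$ and $Z_{t,0}$ are sums of at most $k$-fold integrals over $[0,t]$ of matrix products. Each product consists of matrices of bounded spectral norm and of at least one factor which is either $H$ or a diagonal matrix built from derivatives of the path. The Hilbert--Schmidt norms of the latter factors have bounded moments. This proves a).

For b) and c), add a vector $y$ to the solution at time $u\le t$. The first variation of $Z_{t,0}$ is
$$
Z'_u[y]=\int{\bf 1}_{s\ge u}\,P_s\diag(Y_{s,u}y)\,Y_{s,0}\,\ell_t(ds),
$$
with matrices $P_s$ of norm at most $C$. Since $\partial_Hx_s=\int_{-\infty}^sY_{s,u}H\varphi(x_u)\,du$, we have
\begin{equation}\label{eq:dZ}
\partial_HZ_{t,0}=\int_0^tZ_{t,s}HZ_{s,0}\,ds+\int_{-\infty}^tZ'_u[H\varphi(x_u)]\,du .
\end{equation}
With $Z^\circ=Z-\av Z$, this gives
\begin{equation}\label{eq:Gamma}
\Gamma_t[H]=\int_0^t\av{Z^\circ_{t,s}HZ^\circ_{s,0}}\,ds+\int_{-\infty}^t\av{Z'_u[H\varphi(x_u)]}\,du .
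\end{equation}
Put $b_u=\int{\bf 1}_{s\ge u}e^{-\kappa(s-u)}\ell_t(ds)\le C\min(1,e^{\kappa u})$. Using \eqref{eq:contr} and the identity $\diag(y)y'=\diag(y')y$, we obtain:
\begin{itemize}
\item[(i)] $\|Z'_u[y]\|_{HS}\le Cb_u|y|$;
\item[(ii)] the maps $y\mapsto Z'_u[y]v$ and $y\mapsto v^*Z'_u[y]$ have Hilbert--Schmidt norm at most $Cb_u$;
\item[(iii)] the spectral norm of $y\mapsto Z'_u[y]v$ has mean square at most $Cb_u\Lambda_t^2$.
\end{itemize}

b) Suppose a centred random vector $\xi$ has covariance of norm at most $\sigma^2$. Then $|\av{\xi\psi}|^2\le\sigma^2\av{|\psi|^2}$ for every scalar random variable $\psi$. By (i), stationarity and the Poincar\'e inequality, $Z^\circ_{t,s}$, regarded as a vector in $\R^{n^2}$, has covariance of norm at most $C(1+t)$. Therefore
$$
\sum_{i,a,b}\big|\av{(Z^\circ_{t,s})_{ia}(Z^\circ_{s,0}v)_b}\big|^2\le C(1+t)\av{|Z^\circ_{s,0}v|^2}\le C(1+t).
$$
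Taking $\xi=\varphi(x_u)$ and using (ii), we also get
$$
\sum_{a,b}\big|\av{\varphi(x_{u,b})\,Z'_u[e_a]v}\big|^2\le C\sum_a\av{|Z'_u[e_a]v|^2}\le Cb_u^2 .
$$
Minkowski's inequality in \eqref{eq:Gamma} gives the first half of b). The second half is proved in the same way, with the roles of $Z^\circ_{t,s}$ and $Z^\circ_{s,0}$ exchanged.

c) By (iii) and the Poincar\'e inequality, $\av{|HZ^\circ_{s,0}v|^2}\le C(1+s)\Lambda_s^2$. Also $\int_0^t\Lambda_s^2\,ds\le(1+t)\Lambda_t^2$. So the first integral in \eqref{eq:Gamma}, applied to $v$, has norm at most $C(1+t)^{3/2}\Lambda_t$. By (iii) and the Cauchy--Schwarz inequality, the second has norm at most $C\Lambda_t\int_{-\infty}^tb_u^{1/2}du\le C(1+t)\Lambda_t$.
\end{proof}

Let $\hat R(w)$ and $\hat\Gamma[H](w)$ be the Laplace transforms of $R_t$ and $\Gamma_t[H]$. Fix $w_0\ge4$ so large that $\|\hat R(w)\|\le1/6$ for $\Real w\ge w_0-2$ and $J\in\OO$. Put $\DD_j=\{|w-w_0|\le j\}$ for $j=1,2$.

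\begin{lemma}\label{a:M}
For $J\in\OO$ and $\Real w\ge w_0-2$,
\begin{gather}
M=(w+1)\hat R(1+J\hat R)^{-1},\qquad F=(w+1)(1+J\hat R)^{-1},\label{eq:MR}\\
\partial_HM=(1+\hat RJ)^{-1}\,\hat\Gamma[H]\,F .\label{eq:dM}
\end{gather}
Let $J\in\supp\zeta$. Then $\partial_HM(z)$ exists for all $z\in\HH$, is holomorphic in $z$ and is linear in $H$. Uniformly on compact subsets of $\HH$, for $\|H\|_{HS}\le c_0/2$,
\begin{gather*}
\|\partial_HM\|\le C\|H\|_{HS},\\
\|M(z;J+H)-M(z;J)-\partial_HM(z;J)\|\le C\|H\|_{HS}^2 .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:F}, $(w-\A)\Theta=D-M$ and $\av\Theta=0$. Apply $(w-\A)^{-1}=\int_0^\infty e^{-wt}T_t\,dt$ and average. This gives $\hat R=M\hat Y$, where $\hat Y$ is the Laplace transform of $\av{Y_{t,0}}$. The equation for $Y$ gives $(w+1)\hat Y=1+J\hat R$. This proves \eqref{eq:MR}. Differentiating it and using $\partial_H\hat R=\hat RH\hat R+\hat\Gamma[H]$, we get \eqref{eq:dM}.

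Let $\|H\|_{HS}=1$. Take a smooth function $\psi$ supported in $(-c_0,c_0)$ and equal to $1$ on $[-c_0/2,c_0/2]$. By \eqref{eq:Mbound} and Lemma~\ref{a:two}, continuity of $s\mapsto M(z;J+sH)$ extends from $z\in\DD_1$ to $z\in\HH$. Let $M_j(z)$, $j\in\mathbb Z$, be the Fourier coefficients of $s\mapsto\psi(s)M(z;J+sH)$ on $[-c_0,c_0]$. They are holomorphic and bounded by $C$ on $\HH$.

By \eqref{eq:MR} and Lemma~\ref{a:resp}~a), $\|M_j\|\le C_k(1+|j|)^{-k}$ on $\DD_1$ for every $k$. By Lemma~\ref{a:two} with $k$ large, $\|M_j\|\le C(1+|j|)^{-4}$ on any compact subset of $\HH$. So the Fourier series may be differentiated twice, which gives both bounds. Linearity in $H$ extends from $\DD_1$ by analytic continuation.
\end{proof}

\end{document}
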